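\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[left=3.2cm,marginratio=1:1]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}
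\newcommand{\fz}{\mathfrak z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\non}{\mathrm{non}}

\begin{document}

\title[Mixing Rates and Resonance]{On mixing rates and resonance for affine systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an affine $K$-system $f$ on a compact homogeneous space $G/B$ \emph{resonant} if its linear part has a root of unity as an eigenvalue on $\fg/[\fg,\fg]$. For observables of a fixed finite smoothness we prove a dichotomy:
\[
\begin{aligned}
f\text{ is nonresonant}&\Longleftrightarrow f\text{ mixes at least at a stretched exponential rate};\\
f\text{ is resonant}&\Longleftrightarrow f\text{ mixes at best at a polynomial rate}.
\end{aligned}
\]
In the resonant case a Diophantine exponent governs the rate, and there may be no polynomial rate at all. This disproves the conjecture, recorded in \cite{DWWX1}, that all affine $K$-systems mix exponentially.

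We also show that exponential mixing is equivalent to nonresonance together with a spectral gap on the semisimple quotient. The second condition is automatic when that quotient has no compact factor. As an application, $L^2$ solutions of smooth cohomological equations over nonresonant $K$-systems are smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question behind this paper is: \emph{How fast does an affine map of a homogeneous space mix?} The qualitative theory has long been complete. Ergodicity, mixing and the Kolmogorov property can be read from the algebraic data by the work of Moore \cite{Moore80}, Brezin--Moore \cite{BM81} and Dani \cite{Dani77}.

Rates have been obtained one class of groups at a time. Exponential mixing holds for ergodic automorphisms of tori (Lind \cite{Lind82}) and of nilmanifolds (Gorodnik--Spatzier \cite{GS14}). It holds for partially hyperbolic translations on irreducible quotients of semisimple groups without compact factors, by the decay of matrix coefficients and the strong spectral gap; see Kleinbock--Margulis \cite{KM99} and Kelmer--Sarnak \cite{KS09}. Semidirect products with a vector group were studied by Wang \cite{Wang14} and Konstantoulas \cite{Kon16}. In line with these results, Damjanovi\'c, Wilkinson, Wu and Xu \cite[Section 1]{DWWX1} record the conjecture that every affine $K$-system is exponentially mixing. We show that the conjecture is false, and we identify the obstruction for an arbitrary connected Lie group.

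In the later paper \cite{DWWX2} of the same authors, the obstruction to ergodicity is found in two moves. First, Mautner's phenomenon pushes invariant $L^2$ functions down to a quotient, on which they can be approximated by smooth invariant functions \cite[Section 2]{DWWX2}. Second, the differential of a smooth invariant function, written in a right-invariant frame, produces eigenvalues of modulus one for the linear part of the map \cite[Lemma 3.7]{DWWX2}. A $K$-system has no nonconstant invariant function. Both moves have analogues below for functions that are only \emph{almost} invariant, and these control the rate of mixing.

\subsection{Main results on rates of mixing}

Let $G$ be a connected Lie group with Lie algebra $\fg$, and let $X=G/B$ carry a $G$-invariant probability measure $\mu$. Unless we say otherwise, $X$ is compact. Let $f=L_a\circ\Phi$ be an affine diffeomorphism, where $a\in G$ and $\Phi$ is an automorphism of $G$ with $\Phi(B)=B$. After changing the presentation of $X$, we assume that $G$ is simply connected and that $B$ contains no nontrivial connected normal subgroup of $G$.

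The \textsl{linear part} of $f$ is $A=\Ad(a)\circ D\Phi$. Write $\fg=\fg^s\oplus\fg^c\oplus\fg^u$ for the splitting given by the eigenvalues of $A$ of modulus $<1$, $=1$ and $>1$. The subalgebra $\fh$ generated by $\fg^s$ and $\fg^u$ is an ideal. Let $H$ be the corresponding connected subgroup. By Dani's criterion \cite{Dani77}, $f$ is a $K$-system if and only if
\begin{equation}\label{E:K}
\overline{HB}=G.
\end{equation}
We call an affine $K$-system \textsl{resonant} if the map induced by $A$ on $\fg/[\fg,\fg]$ has a root of unity as an eigenvalue.

Let $\|\cdot\|$ be the $L^2$ norm, and let $\|\cdot\|_r$ be the $L^2$ Sobolev norm of order $r$ defined by the action of $\fg$. For $n\in\ZZ$ put
\[
\cC_n(\varphi,\psi):=\int_X(\varphi\circ f^n)\,\overline\psi\,d\mu-\int_X\varphi\,d\mu\int_X\overline\psi\,d\mu .
\]
We say that $f$ \textsl{mixes at rate $(\epsilon_n)$ in order $r$} if there is $C$ such that
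\[
|\cC_n(\varphi,\psi)|\le C\epsilon_n\|\varphi\|_r\|\psi\|_r
\qquad\text{for all }n\ge1\text{ and }\varphi,\psi\in C^\infty(X).
\]
The map is \textsl{exponentially mixing} if this holds with $\epsilon_n=e^{-cn}$ for some $c>0$ and some $r$. By smoothing, an exponential or stretched exponential rate in one order gives a rate of the same type for H\"older functions. We set
\[
\beta(r):=\sup\{\beta\ge0: f\text{ mixes at rate }(n^{-\beta})\text{ in order }r\}.
\]

In Section \ref{S:structure} we attach two factors to every affine $K$-system:
\[
X\longrightarrow X_{\red}=(S\times\TT)\big/\{(\gamma,\chi(\gamma)):\gamma\in\Gamma_S\}
\longrightarrow X_{ss}=S/\Gamma_S .
\]
Here $S$ is the quotient of $G$ by its radical, $\Gamma_S$ is a lattice in $S$, $\TT$ is a torus, and $\chi\colon\Gamma_S\to\TT$ is a homomorphism with dense image. The torus $\TT$ is nontrivial exactly when $f$ is resonant. In that case fix a finite generating set $\Sigma$ of $\Gamma_S$. For a nontrivial character $k$ of $\TT$ put
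\[
\delta(k):=\max_{\gamma\in\Sigma}|k(\chi(\gamma))-1|>0,
\qquad\text{and let}\qquad
\tau:=\limsup_{|k|\to\infty}\frac{\log(1/\delta(k))}{\log|k|}.
\]
The \textsl{Diophantine exponent} $\tau$ does not depend on $\Sigma$. The pigeonhole principle gives $\tau\ge\dim\TT/\#\Sigma>0$, and $\tau$ may be infinite.

\begin{maintheorem}\label{T:A}
Let $f$ be an affine $K$-system on a compact homogeneous space.
\begin{enumerate}
\item If $f$ is nonresonant, then $f$ mixes at rate $(e^{-cn^\theta})$ in some order, for some $c,\theta>0$.
\item If $f$ is resonant, then there is an integer $l$ such that
\[
\frac{r-l}{\tau}\le\beta(r)\le\frac r\tau\qquad\text{for all }r\ge l .
\]
In particular, $f$ is not exponentially mixing. If $\tau=\infty$, it has no polynomial rate in any order.
\end{enumerate}
\end{maintheorem}

\begin{example}\label{Ex:flat}
Let $\Gamma_S<\PSL_2(\RR)$ be the fundamental group of a closed hyperbolic surface. Let $\chi\colon\Gamma_S\to\RR/\ZZ$ send one of the standard generators to an irrational number $\alpha$ and the others to $0$. Let $X$ be the quotient of $\PSL_2(\RR)\times\RR/\ZZ$ by the graph of $\chi$, and let $f$ be the translation by $(\mathrm{diag}(2,1/2),0)$. Then $H=\PSL_2(\RR)$ and \eqref{E:K} holds, so $f$ is a resonant $K$-system on a closed $4$-manifold. We have $\tau=1$ if $\alpha$ is a quadratic irrational, and $\tau=\infty$ if $\alpha$ is a Liouville number.

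Ergodicity of an affine map is decided on its maximal semisimple and solvable quotients \cite[Proposition 2.6]{DWWX2}. This example shows that the rate of mixing is not: the first quotient mixes exponentially and the second is a point.
\end{example}

That characters close to the trivial one create small eigenvalues goes back to Selberg and Randol \cite{Ran74}. Dolgopyat \cite{Dol02} showed that Diophantine conditions govern rapid mixing for compact group extensions of hyperbolic systems. Example \ref{Ex:flat} is of this kind. The main point of Theorem \ref{T:A} is that no other mechanism can slow an affine $K$-system below a stretched exponential rate.

We say that $H$ has a \textsl{spectral gap} on $X_{ss}$ if the space of mean zero functions in $L^2(X_{ss})$ has no almost invariant vectors for $H$. Equivalently, $\|\psi\|\le C\|\nabla_H\psi\|$ for all smooth $\psi$ of mean zero, where $\nabla_H$ is the gradient along $\fh$.

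\begin{maintheorem}\label{T:B}
An affine diffeomorphism of a compact homogeneous space is exponentially mixing if and only if it is a nonresonant $K$-system and $H$ has a spectral gap on $X_{ss}$.

If $S$ has no compact factor, then an affine $K$-system is exponentially mixing if and only if it is nonresonant.
\end{maintheorem}

When $S$ has compact factors, we do not decide whether the spectral gap always holds. Already for $\mathrm{SL}_2(\RR)\times\mathrm{SU}(2)$ this is a form of the spectral gap problem of Gamburd--Jakobson--Sarnak \cite{GJS99}; see the introduction of \cite{KS09}. Theorem \ref{T:A} needs no such hypothesis.

Both theorems rest on the following quantitative form of the descent to a quotient. It does not require compactness.

\begin{maintheorem}\label{T:C}
Let $f$ be an affine $K$-system on a homogeneous space $X$ of finite volume. There are $C,c>0$ and an integer $r$ such that
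\[
|\cC_n(\varphi,\psi)|\le Ce^{-cn}\|\varphi\|_1\|\psi\|_r\qquad(n\ge0)
\]
for all smooth vectors $\varphi,\psi\in L^2(X)$ with $\psi$ orthogonal to $L^2(X_{\red})$.
\end{maintheorem}

\subsection{Application to the cohomological equation}

The density theorem of \cite{DWWX2} concerns the equation $u\circ f-u=0$. Our estimates give regularity for the inhomogeneous equation.

\begin{theorem}\label{T:coh}
Let $f$ be a nonresonant affine $K$-system on a compact homogeneous space $X$. If $u\in L^2(X)$ and $u\circ f-u$ is smooth, then $u$ is smooth. Moreover, the space $\{u\circ f-u:u\in C^\infty(X)\}$ is closed in $C^\infty(X)$.
\end{theorem}

Regularity theorems of this type were proved by Veech \cite{Veech86} for tori, by Gorodnik--Spatzier \cite{GS14} for nilmanifolds, and by Wilkinson \cite{Wil13} for accessible partially hyperbolic systems. The conclusion fails for some resonant $K$-systems (Remark \ref{R:liouville}).

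\subsection{Organization of paper and strategy of proof}

In Section \ref{S:structure}, we construct $X_{\red}$ and show that the resonant directions commute with the radical.

In Section \ref{S:relative}, we prove Theorem \ref{T:C}. A quantitative Mautner lemma reduces it to decay along a single stable one-parameter subgroup. We then work through the lower central series of the radical. Characters moved by $H$ are handled by a variant of Howe's method \cite{HT92}. The remaining characters are handled by an extension of Katznelson's Diophantine lemma \cite{Katz71}.

In Section \ref{S:reductive}, we study $X_{\red}$. The main step is a Poincar\'e inequality along $H$ with a logarithmic loss. It shows that almost invariant functions of moderate frequency can only come from characters $k$ with $\delta(k)$ small. Theorems \ref{T:A} and \ref{T:B} follow.

In Section \ref{S:coh}, we prove Theorem \ref{T:coh}.

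Throughout, $C$ and $c$ denote positive constants that may depend on $f$ and on the Sobolev orders involved. We write $e(t)=e^{2\pi it}$ and $d=\dim G$.

\section{Structure of affine $K$-systems}\label{S:structure}

In this section and the next, $X$ has finite volume and \eqref{E:K} holds. Let $R$ be the radical of $G$, with Lie algebra $\fr$.

\subsection{Three consequences of the $K$-property}

\begin{lemma}\label{L:basic}\leavevmode
\begin{enumerate}
\item[(a)] $\Ad(B)$ and $\Ad(G)$ have the same Zariski closure.
\item[(b)] Let $G$ act linearly on a finite-dimensional real vector space, and let $\Lambda$ be a $B$-invariant discrete subgroup that is fixed pointwise by $H$. Then $G$ fixes $\Lambda$ pointwise.
\item[(c)] The image of $\fh$ in $\fg/\fr$ is the ideal generated by the image of $\fg^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the usual proof of Borel's density theorem. By Chevalley's theorem, the Zariski closure of $\Ad(B)$ is the stabilizer of a line in a rational representation of $\mathrm{GL}(\fg)$. The orbit map pushes $\mu$ to a $G$-invariant probability measure on projective space whose support contains that line. By Poincar\'e recurrence, a unipotent one-parameter subgroup of $\Ad(G)$ fixes the support pointwise. Since $\ad(Y)$ is nilpotent for $Y\in\fg^s\cup\fg^u$, the Zariski closure of $\Ad(B)$ contains $\Ad(H)$. By \eqref{E:K} it contains $\Ad(G)$.

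(b) The $HB$-orbit of a point of $\Lambda$ lies in $\Lambda$. By \eqref{E:K} so does its $G$-orbit, which is connected.

(c) Divide $\fg/\fr$ by the ideal generated by the image of $\fg^s$. On the quotient, $A$ is an automorphism of a semisimple Lie algebra, so it has determinant $\pm1$. It has no eigenvalue of modulus $<1$, and therefore none of modulus $>1$.
\end{proof}

By (a), the Lie algebra of $B$ is an ideal. Hence $B$ is a lattice, and we denote it by $\Gamma$ from now on.

\subsection{The radical and the resonant directions}

The nilpotency of the radical in the next proposition is due to Witte \cite[Proposition 4.22]{Witte87}. We include a proof because we need the same argument for the last assertion.

\begin{proposition}\label{P:structure}
The radical of $G$ equals its nilradical $N$, and $\Gamma\cap N$ is a lattice in $N$. If $\fz$ is the center of $\fn=\mathrm{Lie}(N)$, then $A$ has no root of unity as an eigenvalue on $E_1:=\fg/([\fg,\fg]+\fz)$.
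\end{proposition}

\begin{proof}
By Auslander's theorem \cite[Theorem 8.24]{Rag72}, the closure of the image of $\Gamma$ in $G/R$ has solvable identity component. This component is normal by Lemma \ref{L:basic}(a), so it is trivial. Thus $\Gamma R$ is closed and $\Gamma\cap R$ is a lattice in $R$ \cite[Theorem 1.13]{Rag72}. By Mostow's theorem \cite[Corollary 3.5]{Rag72}, $\Gamma\cap N$ is a lattice in $N$. This gives $\fn$ a rational structure, in which $\Gamma$ and $\Phi$ act by integer matrices.

Let $L$ be the Zariski closure of $\Ad(\Gamma)|_\fn$. It is defined over $\QQ$, and it is also the Zariski closure of $\Ad(G)|_\fn$. A $\QQ$-morphism maps an arithmetic group into an arithmetic group \cite[\S7]{Borel69}. Hence $\Gamma$ has discrete image in the real points of every quotient of $L$ defined over $\QQ$.

Apply this to the maximal torus quotient of $L$. The group $H$ maps trivially to it, being generated by elements that act unipotently. By \eqref{E:K} and connectedness, $G$ maps trivially too, so this torus is trivial. Therefore the radical of $L$ is unipotent, and $\ad(\fr)$ is nilpotent on $\fn$. Since $[\fr,\fg]\subseteq\fn$, we get $\fr=\fn$.

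Now $\ad(\fg)|_\fn$ is the sum of a semisimple subalgebra and a subalgebra of nilpotent matrices. It is therefore algebraic, and equals $\mathrm{Lie}(L)$. Its kernel $\fk\subseteq\fg$ is an ideal with $\fk\cap\fn=\fz$ and $\fk/\fz$ semisimple, so $\fk\subseteq[\fg,\fg]+\fz$. Thus $L/[L,L]$ has Lie algebra $E_1$, and the image of $\Gamma$ in the vector group $E_1$ is discrete. This image is a lattice, since it contains the image of $\Gamma\cap N$. It is preserved by $A$, which acts on $E_1$ as $D\Phi$.

If $A$ had a root of unity as an eigenvalue on $E_1$, some nonzero integral functional on $E_1$ would be periodic under $A$. It would define a nontrivial homomorphism $G\to\RR$ that vanishes on $H$ and is integral on $\Gamma$. This contradicts \eqref{E:K}.
\end{proof}

By Lemma \ref{L:basic}(a), the ideal $[\fg,\fn]$ is spanned by the subspaces $(\Ad(\gamma)-1)\fn$ with $\gamma\in\Gamma$, so it is rational. The Levi decomposition identifies $\fg/[\fg,\fg]$ with $E:=\fn/[\fg,\fn]$, on which $A=D\Phi$ is an integer matrix. Hence there is a rational $A$-invariant splitting
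\[
E=E_{\res}\oplus E_{\non},
\]
where all eigenvalues on $E_{\res}$ are roots of unity and none on $E_{\non}$ is. Let $\fn_0\subseteq\fn$ be the preimage of $E_{\non}$, and put $N_0=\exp\fn_0$. Then $\fn_0$ is a rational, $A$-invariant ideal of $\fg$. Proposition \ref{P:structure} shows that $E_{\res}$ lies in the image of $\fz$, so
\begin{equation}\label{E:central}
\fn=\fn_0+\fz .
\end{equation}

Put $S=G/N$. Then $G/N_0=S\times E_{\res}$, and we define
\[
X_{\red}:=G/N_0\Gamma,\qquad X_{ss}:=G/N\Gamma=S/\Gamma_S .
\]
The image of $\Gamma$ in $S\times E_{\res}$ meets $E_{\res}$ in a lattice. Let $\TT$ be the quotient of $E_{\res}$ by this lattice. In $S\times\TT$, the image of $\Gamma$ is the graph of a homomorphism $\chi\colon\Gamma_S\to\TT$. The image of $H$ lies in $S$. So by \eqref{E:K}, $\Gamma$ has dense image in $E_{\res}$, and $\chi$ has dense image in $\TT$.

\section{Exponential mixing relative to the reductive quotient}\label{S:relative}

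Write $\pi(g)\psi(x)=\psi(g^{-1}x)$ and $U_f\varphi=\varphi\circ f$. For $Y\in\fg$ we abbreviate $d\pi(Y)\psi$ to $Y\psi$. We have
\begin{equation}\label{E:intertwine}
\pi(\exp tY)\,U_f^n=U_f^n\,\pi(\exp tA^nY).
\end{equation}

\subsection{A quantitative Mautner lemma}

\begin{lemma}\label{L:mautner}
Let $0<\alpha\le1/4$. Let $Y\in\fg^s$ with $|Y|\le1$, let $\psi\in L^2(X)$, and let $M\ge\|\psi\|$. Put $\psi_t=t^{-1}\int_0^t\pi(\exp sY)\psi\,ds$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\|\psi_t\|\le 2Mt^{-\alpha}$ for all $t\ge1$;
\item[(ii)] $|\langle\pi(\exp tY)\psi,\psi\rangle|\le M^2t^{-2\alpha}$ for all $t>0$.
\end{enumerate}
Then $|\langle U_f^n\varphi,\psi\rangle|\le Ce^{-cn}M\|\varphi\|_1$ for $n\ge0$, where $C$ and $c$ depend only on $f$ and $\alpha$.
\end{lemma}

\begin{proof}
Condition (ii) implies (i), because $\|\psi_t\|^2\le 2t^{-1}\int_0^t|\langle\pi(\exp sY)\psi,\psi\rangle|\,ds$. Choose $\omega>0$ with $\|A^n|_{\fg^s}\|\le Ce^{-2\omega n}$. By \eqref{E:intertwine},
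\[
\|\pi(\exp sY)U_f^n\varphi-U_f^n\varphi\|\le C|s|e^{-2\omega n}\|\varphi\|_1 .
\]
Hence $|\langle U_f^n\varphi,\psi\rangle|\le\|\varphi\|\|\psi_t\|+Cte^{-2\omega n}\|\varphi\|_1\|\psi\|$. Take $t=e^{\omega n}$.
\end{proof}

\subsection{A Diophantine lemma}

Put $F=\fn_0/[\fn,\fn]$. The group $G$ acts on $F$ through $S$. The image of $\Gamma\cap N_0$ is a lattice in $F$, preserved by $\Gamma$ and $\Phi$. Call a functional on $F$ \textsl{integral} if it takes integer values on this lattice.

Katznelson's lemma \cite{Katz71} concerns a single integer matrix. Here $A$ need not be rational on $F$, and we use the algebra generated by $\Gamma$ and $\Phi$ in its place.

\begin{lemma}\label{L:dioph}
There is a finite set $\mathcal F\subseteq G$ with the following property. For every nonzero integral $\vartheta\in F^*$ there are $g\in\mathcal F$ and $Y\in\fn_0\cap\fg^s$ with $|Y|\le1$ such that
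\[
|\vartheta(\Ad(g)Y)|\ge c|\vartheta|^{-d}.
\]
\end{lemma}

\begin{proof}
Let $\cA\subseteq\mathrm{End}(F)$ be the real span of the operators $\Ad(\gamma)D\Phi^i$, for $\gamma\in\Gamma$ and $i\in\ZZ$. It is an algebra. By Lemma \ref{L:basic}(a) it contains $\Ad(G)$, and hence $A$. Fix finitely many such operators $b_j$ that span $\cA$. Each preserves the lattice, and each can be written as $b_j=\Ad(g_j)A^{i_j}$ with $g_j\in G$. Let $\mathcal F=\{g_j\}$.

The subspace $\Theta=\vartheta\circ\cA\subseteq F^*$ is nonzero, rational, and invariant under $G$, $\Phi$ and $A$. The determinant of $A$ on $\Theta$ is $\pm1$, because $\Phi$ preserves a lattice in $\Theta$ and $S$ is semisimple.

We claim that $\Theta$ does not annihilate the stable subspace $F^s$. If it did, the eigenvalues of $A$ on $\Theta$ would have modulus $\ge1$, and so modulus $1$. A generalized eigenvector of $A$ in the complexification of $\fg^s$ or $\fg^u$ changes the modulus of eigenvalues when it acts on $\Theta$, so it would act by zero. Thus $H$ would act trivially on $\Theta$, and by Lemma \ref{L:basic}(b) so would $G$. Then $\Theta$ would be a rational invariant subspace of $E_{\non}^*$ on which all eigenvalues have modulus $1$. By Kronecker's theorem these are roots of unity, which contradicts the definition of $E_{\non}$.

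Since $\Theta$ is $A$-invariant, it therefore contains a unit vector $\eta$ that vanishes on $F^c\oplus F^u$. In particular the restriction of $\eta$ to $F^s$ has norm $\ge c$. Choose a basis of $\Theta$ among the functionals $\vartheta\circ b_j$. These are integral and have norm $\le C|\vartheta|$, and their wedge product has norm $\ge c$. By Cramer's rule, the coefficients of $\eta$ in this basis are at most $C|\vartheta|^d$. So for some $j$, the restriction of $\vartheta\circ\Ad(g_j)\circ A^{i_j}$ to $F^s$ has norm $\ge c|\vartheta|^{-d}$. The lemma follows, because $A^{i_j}$ preserves $F^s$ and $\fn_0\cap\fg^s$ maps onto $F^s$.
\end{proof}

\subsection{Proof of Theorem \ref{T:C}}\leavevmode

\textsl{Step 1: Reduction to one abelian layer.}
Let $\fn=\fn_1\supseteq\fn_2\supseteq\cdots$ be the lower central series. Put $\fm_1=\fn_0$ and $\fm_j=\fn_j$ for $j\ge2$, and let $M_j=\exp\fm_j$. These are rational normal subgroups preserved by $\Phi$. The orthogonal projections onto the spaces $L^2(X)^{M_j}=L^2(G/M_j\Gamma)$ commute with $G$ and $U_f$, so they do not increase Sobolev norms.

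It is therefore enough to treat $\psi\in L^2(X)^{M_{j+1}}\ominus L^2(X)^{M_j}$ for each $j\ge1$. Replacing $G$ by $G/M_{j+1}$, we assume that $\fm_{j+1}=0$. This does not change $F$, and \eqref{E:K} and \eqref{E:central} still hold. Now $\fv:=\fm_j$ is central in $\fn$, and $\psi$ is orthogonal to the functions invariant under $V:=\exp\fv$.
\medskip

\textsl{Step 2: The spectrum of $V$.}
Let $P$ be the projection-valued measure on $\fv^*$ with $\pi(\exp w)=\int e(\xi(w))\,dP(\xi)$. With $g\xi=\xi\circ\Ad(g)^{-1}$, we have
\[
\pi(g)P(\Omega)\pi(g)^{-1}=P(g\Omega).
\]
Let $\Lambda^*$ be the lattice dual to $\log(\Gamma\cap V)$. Fourier expansion along the compact $V$-orbits shows that $P$ is carried by $G\Lambda^*$.

The group $G$ acts on $\fv$ through $S$, so $\fv$ is a direct sum of irreducible submodules. Let $W_1,W_2,\dots$ be the summands on which $H$ acts nontrivially. Let $\Omega_i$ be the set of $\xi$ that vanish on $W_1,\dots,W_{i-1}$ but not on $W_i$. These sets are $G$-invariant. A point of $G\Lambda^*$ outside their union is fixed by $H$. By Lemma \ref{L:basic}(b), it is a $G$-fixed point of $\Lambda^*$. Hence
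\[
\psi=\sum_iP(\Omega_i)\psi+\sum_\xi\psi_\xi,\qquad\psi_\xi:=P(\{\xi\})\psi,
\]
where $\xi$ runs over the nonzero $G$-fixed points of $\Lambda^*$. All these projections commute with $G$. We estimate the two kinds of terms separately.
\medskip

\textsl{Step 3: Characters moved by $H$.}
Suppose that $\psi=P(\Omega_i)\psi$, and put $W=W_i$. By Lemma \ref{L:basic}(c), some unit vector $Y\in\fg^s$ acts nontrivially on $W$. It acts nilpotently, so there is $w\in W$ with $w':=[Y,w]\ne0$ and $[Y,w']=0$. For $t>0$ put
\[
D_t:=\{\xi\in\Omega_i: t|\xi(w')|\le2|\xi(w)|\}.
\]
The functional $\exp(tY)\xi$ takes the value $\xi(w)-t\xi(w')$ at $w$ and the value $\xi(w')$ at $w'$. So $\exp(tY)$ maps $\Omega_i\setminus D_t$ into $D_t$, and therefore
\begin{equation}\label{E:howe}
|\langle\pi(\exp tY)\psi,\psi\rangle|\le2\|P(D_t)\psi\|\,\|\psi\| .
\end{equation}

The functions $g\mapsto(g\xi)(w')$ form a finite-dimensional space of real-analytic functions on $G$. By \cite[Proposition 3.4]{KM98}, there are a ball $\cO$ around the identity and $0<\alpha\le1$ such that every nonzero function $u$ in this space satisfies
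\[
\mathrm{Haar}\{g\in\cO:|u(g)|\le\epsilon\sup\nolimits_\cO|u|\}\le C\epsilon^\alpha\qquad(\epsilon>0).
\]
Since $W$ is irreducible, it is spanned by $\Ad(\cO^{-1})w'$. So if $\xi|_W$ has norm one, then $\sup_\cO|(g\xi)(w')|\ge c$, while $\sup_\cO|(g\xi)(w)|\le C$. By homogeneity,
\[
\mathrm{Haar}\{g\in\cO:g\xi\in D_t\}\le Ct^{-\alpha}\qquad\text{for every }\xi\in\fv^*.
\]

Apply the Sobolev inequality on $\cO$ to the vector-valued function $g\mapsto P(D_t)\pi(g)\psi$. Let $Z$ run over the monomials of degree $\le d$ in a basis of $\fg$, and let $\nu_Z$ be the spectral measure of $Z\psi$ with respect to $P$. By Fubini's theorem,
\[
\begin{aligned}
\|P(D_t)\psi\|^2&\le C\sum_Z\int_\cO\|P(D_t)\pi(g)Z\psi\|^2\,dg\\
&=C\sum_Z\int_{\fv^*}\int_\cO\mathbf 1_{D_t}(g\xi)\,dg\,d\nu_Z(\xi)\le Ct^{-\alpha}\|\psi\|_d^2 .
\end{aligned}
\]
By \eqref{E:howe} and Lemma \ref{L:mautner}(ii), $|\langle U_f^n\varphi,\psi\rangle|\le Ce^{-cn}\|\varphi\|_1\|\psi\|_d$.
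\medskip

\textsl{Step 4: Characters fixed by $G$.}
Fix a nonzero $G$-fixed $\xi\in\Lambda^*$. We show that
\begin{equation}\label{E:fixed}
|\langle U_f^n\varphi,\psi_\xi\rangle|\le Ce^{-cn}|\xi|^d\|\varphi\|_1\|\psi_\xi\|_1,
\end{equation}
with constants independent of $\xi$.

If $j=1$, then $\fv=F$. Lemma \ref{L:dioph} gives $Y\in\fv\cap\fg^s$ with $|Y|\le1$ and $|\xi(Y)|\ge c|\xi|^{-d}$. Since $\pi(\exp sY)\psi_\xi=e(s\xi(Y))\psi_\xi$, the average over $s\in[0,t]$ has norm at most $Ct^{-1}|\xi|^d\|\psi_\xi\|$. Lemma \ref{L:mautner}(i) gives \eqref{E:fixed}.

If $j\ge2$, then $\fv=[\fn,\fn_{j-1}]$. So for some $w$ in a fixed rational basis of $\fn_{j-1}$, the functional $\vartheta=\xi([\,\cdot\,,w])$ is nonzero on $\fn$. It vanishes on $[\fn,\fn]$ and on $\fz$. By \eqref{E:central} it defines a nonzero functional on $F$. We have $|\vartheta|\le C|\xi|$, and a fixed integer multiple of $\vartheta$ is integral. Take $g$ and $Y$ from Lemma \ref{L:dioph}, and put $w_1=\Ad(g)^{-1}w$. Since $\xi$ is fixed by $G$,
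\[
|\xi([Y,w_1])|=|\vartheta(\Ad(g)Y)|\ge c|\xi|^{-d},\qquad |w_1|\le C .
\]
The bracket $[Y,w_1]$ lies in $\fv$, so it commutes with $Y$. Hence
\[
w_1\,\pi(\exp tY)\psi_\xi=\pi(\exp tY)\bigl(w_1\psi_\xi-2\pi it\,\xi([Y,w_1])\psi_\xi\bigr).
\]
Pair this identity with $\psi_\xi$, and use that $w_1$ is skew-symmetric. We obtain
\[
|\langle\pi(\exp tY)\psi_\xi,\psi_\xi\rangle|\le C\min\{1,t^{-1}|\xi|^d\}\|\psi_\xi\|_1^2\le Ct^{-1/2}|\xi|^{2d}\|\psi_\xi\|_1^2 .
\]
Lemma \ref{L:mautner}(ii) gives \eqref{E:fixed}.

Finally, differentiating along $\fv$ gives $|\xi|^{2d+1}\|\psi_\xi\|_1\le C\|\psi\|_{2d+2}$. Since $\sum|\xi|^{-d-1}<\infty$, we may sum \eqref{E:fixed} over $\xi$. This proves Theorem \ref{T:C} with $r=2d+2$.\qed

\section{Proofs of Theorems \ref{T:A} and \ref{T:B}}\label{S:reductive}

From now on $X$ is compact. By Theorem \ref{T:C}, the part of $L^2(X)$ orthogonal to $L^2(X_{\red})$ mixes exponentially. So it suffices to study $X_{\red}$. Replacing $f$ by a power does not affect the existence of an exponential or stretched exponential rate, nor the number $\beta(r)$.

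\subsection{Reduction to a translation}

Choose $\varrho\in C_c^\infty(S)$ with $\sum_{\gamma\in\Gamma_S}\varrho(s\gamma)=1$. For $\vartheta\in\Hom(\Gamma_S,\RR)$ put $w_\vartheta(s)=-\sum_\gamma\vartheta(\gamma)\varrho(s\gamma)$. This smooth function depends linearly on $\vartheta$ and satisfies
\[
w_\vartheta(s\gamma)=w_\vartheta(s)+\vartheta(\gamma).
\]
For $s_0\in S$, the function $w_\vartheta(s_0s)-w_\vartheta(s)$ descends to $X_{ss}$. Its integral is a continuous homomorphism $S\to\RR$ in the variable $s_0$. Hence
\begin{equation}\label{E:meanzero}
\int_{X_{ss}}\bigl(w_\vartheta(s_0s)-w_\vartheta(s)\bigr)\,d\mu(s)=0\qquad\text{for all }s_0\in S .
\end{equation}

\begin{lemma}\label{L:translation}
Some power of $f$ acts on $X_{\red}$ as a left translation. Without changing $X_{\red}$, we may replace $S$ by a direct product of simple groups with finite center.
\end{lemma}

\begin{proof}
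By Lemma \ref{L:basic}(a), the normalizer of $\Gamma_S$ in $S$ is discrete, so it contains $\Gamma_S$ with finite index. The outer automorphism group of $S$ is finite. Hence some power $\Phi^m$ acts on $S$ as conjugation by an element $\gamma_0$ of $\Gamma$.

On $S\times E_{\res}$, the composition of $\Phi^m$ with conjugation by $\gamma_0^{-1}$ has the form $\mathrm{id}\times J$, and it preserves the image of $\Gamma$. If $(s,x)$ lies in that image, then so does $(1,Jx-x)$. Thus $J-1$ maps a dense subgroup of $E_{\res}$ into a lattice, and $J=1$. So $\Phi^m$ is conjugation by $\gamma_0$, and $f^m$ is a translation on $X_{\red}$.

The center $Z(S)$ is finitely generated and normalizes $\Gamma_S$, so $Z(S)\cap\Gamma_S$ has finite index in it. By \eqref{E:meanzero}, every $\vartheta\in\Hom(\Gamma_S,\RR)$ vanishes on $Z(S)\cap\Gamma_S$. This subgroup therefore has finite image in the abelianization of the finitely generated group $\Gamma_S$. Hence for some $q\ge1$, the $q$-th powers in $Z(S)$ lie in the kernel of $\chi$. Divide $S$ by this group of powers.
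\end{proof}

We now assume that $f=L_b$ on $X_{\red}$, with $b\in S\times\TT$. We also write $H$ for the image of $H$ in $S$. Then
\[
S=H\times Q,\qquad H=H_1\times\dots\times H_p,\qquad b=(b_1,\dots,b_p,b_Q,b_\TT).
\]
Here each $H_i$ is simple, $\Ad(b_i)$ has an eigenvalue off the unit circle, and $\Ad(b_Q)$ has none. By \eqref{E:K}, $\Gamma_S$ has dense projection to $Q$. We may assume $p\ge1$, since otherwise $X_{\red}$ is a point.

Fourier expansion along $\TT$ gives $L^2(X_{\red})=\bigoplus_k L^2_k$, where $k$ runs over the characters of $\TT$. We regard $L_k^2$ as the space of functions on $S$ with
\[
\psi(s\gamma)=k(\chi(\gamma))^{-1}\psi(s)\qquad(\gamma\in\Gamma_S).
\]
For the trivial character $k=0$ we set $\delta(0):=1$.

\subsection{A Poincar\'e inequality with logarithmic loss}

Give $Q$ a left-invariant Riemannian metric, and let $B_R$ be the ball of radius $R$ about the identity. The next lemma is the Solovay--Kitaev theorem (see \cite{DN06}) with control of the initial segments of the words. For compact groups, this type of argument was used to bound spectral gaps by Dolgopyat \cite{Dol02} and Varj\'u \cite{Var13}.

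\begin{lemma}\label{L:SK}
Let $\Delta$ be a dense subgroup of $Q$ and let $R\ge1$. There are a finite symmetric set $\Sigma_0\subseteq\Delta$ and constants $R',C,M$ with the following property. For $0<\epsilon\le1/2$, every $q\in B_R$ lies within $\epsilon$ of a word in $\Sigma_0$ of length at most $C|\log\epsilon|^M$, all of whose initial segments lie in $B_{R'}$.
\end{lemma}

\begin{proof}
We use two facts that hold for small $\epsilon$. First, the Lie algebra of $Q$ is perfect. So for some fixed $m$, every element of size $O(\epsilon)$ is within $O(\epsilon^{3/2})$ of a product of $m$ commutators of elements of size $O(\epsilon^{1/2})$. Second, moving those elements by at most $\epsilon$ moves each commutator by $O(\epsilon^{3/2})$.

Take $\epsilon_0$ small and put $\epsilon_{j+1}=\epsilon_j^{4/3}$. Let $\Sigma_0\subseteq\Delta$ be a finite symmetric set that is $\epsilon_0$-dense in $B_R$. Suppose that every $q\in B_R$ is within $\epsilon_j$ of a word $w_j(q)$ of length at most $(4m+1)^j$, with initial segments in $B_{R_j}$. This holds for $j=0$ with $R_0=R+1$.

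The element $qw_j(q)^{-1}$ has size $O(\epsilon_j)$. Approximate it by $\prod_{i\le m}[x_i,y_i]$ as above, and put
\[
w_{j+1}(q)=\Bigl(\prod_{i\le m}[w_j(x_i),w_j(y_i)]\Bigr)\,w_j(q).
\]
This word has length at most $(4m+1)^{j+1}$. Its distance from $q$ is $O(\epsilon_j^{3/2})$, which is at most $\epsilon_{j+1}$ if $\epsilon_0$ is small enough.

An initial segment of $w^{-1}$ equals $w^{-1}$ times an initial segment of $w$. So each initial segment of $w_{j+1}(q)$ is an element of size $O(\epsilon_j^{1/2})$ times an initial segment of some word $w_j(\cdot)$. We may thus take $R_{j+1}=R_j+O(\epsilon_j^{1/2})$, and these radii stay bounded. The lemma follows with $M=\log(4m+1)/\log(4/3)$.
\end{proof}

\begin{proposition}\label{P:poincare}
There are $C$ and $M$ such that, for every character $k$ of $\TT$, every smooth $\psi\in L_k^2$ of mean zero on $X_{\red}$, and every $0<\epsilon\le1/2$,
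\[
\delta(k)\|\psi\|\le C|\log\epsilon|^M\|\nabla_H\psi\|+C\epsilon\|\nabla_Q\psi\| .
\]
\end{proposition}

\begin{proof}
If $Q$ is trivial, the same proof applies with Step 2 omitted.
\medskip

\textsl{Step 1: Averaging along $H$.}
Fix a ball $\cO\subseteq H$ and $R\ge1$ such that $(\cO\times B_R)\Gamma_S=S$, and such that $B_1\gamma_Q\subseteq B_R$ for every $\gamma=(\gamma_H,\gamma_Q)\in\Sigma$. Let $\eta(q)$ be the average of $\psi(h,q)$ over $h\in\cO$.

For $h$ in a compact subset of $H$ we have $\|\pi(h)\psi-\psi\|\le C\|\nabla_H\psi\|$. Moreover, for functions in $L_k^2$, the $L^2$ norm over a compact subset of $S$ is bounded by a constant times the norm on $X_{\red}$, uniformly in $k$. So for compact sets $K_1\subseteq H$ and $K_2\subseteq Q$,
\begin{equation}\label{E:p1}
\|\psi-\eta\|_{L^2(K_1\times K_2)}\le C_{K_1,K_2}\|\nabla_H\psi\| .
\end{equation}
Apply this on both sides of $\psi(h\gamma_H,q\gamma_Q)=k(\chi(\gamma))^{-1}\psi(h,q)$. For each $\gamma\in\Gamma_S$ we get
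\begin{equation}\label{E:p2}
\|\eta(\,\cdot\,\gamma_Q)-k(\chi(\gamma))^{-1}\eta\|_{L^2(K_2)}\le C_{\gamma,K_2}\|\nabla_H\psi\| .
\end{equation}

\textsl{Step 2: The function $\eta$ is almost constant.}
The projection $\Delta$ of $[\Gamma_S,\Gamma_S]$ is dense in $Q=[Q,Q]$, and $\chi$ is trivial on $[\Gamma_S,\Gamma_S]$. Apply Lemma \ref{L:SK} to $\Delta$ with radius $2R$. Given $q\in B_{2R}$, let $w$ be the word it provides. We telescope along $w$, using \eqref{E:p2} for lifts of the finitely many letters and $K_2=\overline{B_{R+R'}}$. Since $Q$ is unimodular, this gives
\[
\|\eta(\,\cdot\,w)-\eta\|_{L^2(B_R)}\le C|\log\epsilon|^M\|\nabla_H\psi\| .
\]
Left- and right-invariant derivatives are comparable on bounded sets, so
\[
\|\eta(\,\cdot\,q)-\eta(\,\cdot\,w)\|_{L^2(B_R)}\le C\epsilon\|\nabla_Q\psi\| .
\]
Put $\cE=|\log\epsilon|^M\|\nabla_H\psi\|+\epsilon\|\nabla_Q\psi\|$. Integrating over $q\in B_{2R}$ gives $\iint_{B_R\times B_R}|\eta(q')-\eta(q'')|^2\le C\cE^2$. So there is a constant $\eta_0$ with $\|\eta-\eta_0\|_{L^2(B_R)}\le C\cE$.
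\medskip

\textsl{Step 3: The constant is small.}
By \eqref{E:p1}, $\|\psi-\eta_0\|_{L^2(\cO\times B_R)}\le C\cE$. If $k=0$, then $\psi$ is a function of mean zero on $X_{ss}$, so $\|\psi\|\le\|\psi-\eta_0\|\le C\cE$. If $k\ne0$, then \eqref{E:p2} with $\gamma\in\Sigma$ and $K_2=\overline{B_1}$ gives $\delta(k)|\eta_0|\le C\cE$. We conclude from $\|\psi\|\le C|\eta_0|+C\cE$ and $\delta(k)\le2$.
\end{proof}

\subsection{Matrix coefficients}

For a unitary representation $\sigma$ of a semisimple group, put $\kappa(\sigma)=\inf\|\nabla v\|^2$, the infimum being over smooth unit vectors. We use the inner product on the Lie algebra given by the Killing form and a Cartan involution. The next lemma collects standard estimates, with their dependence on $\kappa(\sigma)$ made explicit.

\begin{lemma}\label{L:coeff}
There are $l,C,c,\kappa_0>0$ such that every irreducible unitary representation $\sigma$ of $H_i$ has the following properties.
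\begin{enumerate}
\item[(a)] For smooth vectors $v,v'$ and $n\in\ZZ$,
\[
|\langle\sigma(b_i^n)v,v'\rangle|\le Ce^{-c\min\{1,\kappa(\sigma)\}|n|}\|v\|_l\|v'\|_l .
\]
\item[(b)] If $\kappa(\sigma)<\kappa_0$, there is a smooth unit vector $v$ with $\langle\sigma(b_i^n)v,v\rangle\ge e^{-C\kappa(\sigma)|n|}$ for all $n\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a maximal compact subgroup of $H_i$. A representation is \textsl{strongly $L^{2m}$} if the matrix coefficients of a dense set of vectors lie in $L^{2m}(H_i)$. For such a representation, with $m$ a positive integer, Cowling--Haagerup--Howe \cite{CHH88} prove that $K$-finite vectors satisfy
\[
|\langle\sigma(g)v,v'\rangle|\le\bigl(\dim\langle Kv\rangle\dim\langle Kv'\rangle\bigr)^{1/2}\,\Xi(g)^{1/m}\|v\|\|v'\|,
\]
where $\Xi$ is the Harish-Chandra function. We have $\Xi(b_i^n)\le Ce^{-c|n|}$. Summing over $K$-types gives
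\begin{equation}\label{E:CHH}
|\langle\sigma(b_i^n)v,v'\rangle|\le Ce^{-c|n|/m}\|v\|_l\|v'\|_l,
\end{equation}
with $C,c,l$ independent of $\sigma$ and $m$.

For any $\kappa_0>0$, the direct sum of the irreducible representations with $\kappa\ge\kappa_0$ has no almost invariant vectors. By Cowling \cite{Cow79} it is strongly $L^{2m}$ for some $m$. This proves (a) for these representations.

Now let $\kappa_0$ be small and $\kappa(\sigma)<\kappa_0$. Both claims are clear if $\sigma$ is trivial, so assume it is not. Then $H_i$ does not have property (T), and so it has real rank one. Also $\sigma$ has a $K$-fixed unit vector $v$, because $\|\nabla u\|\ge c\|u\|$ for $u$ orthogonal to the $K$-fixed vectors. The form $\|\nabla u\|^2$ is the Casimir form plus twice the squared gradient along $K$, so $\kappa(\sigma)$ equals the Casimir eigenvalue. Thus $\sigma$ belongs to the spherical complementary series, and $\kappa(\sigma)=\rho^2-s^2$ with $0<s<\rho$. Here $\rho$ is the half sum of the positive roots.

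If $g$ moves the base point of $H_i/K$ a distance $t$, Harish-Chandra's integral formula for the spherical function gives
\[
e^{-(\rho-s)t}\le\langle\sigma(g)v,v\rangle\le C_s(1+t)e^{-(\rho-s)t}.
\]
We have $\kappa(\sigma)/2\rho\le\rho-s\le\kappa(\sigma)/\rho$. The lower bound gives (b). Volume in $H_i/K$ grows like $e^{2\rho t}$ and $v$ is cyclic. So the upper bound shows that $\sigma$ is strongly $L^{2m}$ for some $m\le C/\kappa(\sigma)$, and (a) follows from \eqref{E:CHH}.
\end{proof}

Since $X_{\red}$ is compact, its mean zero functions decompose as an orthogonal sum of irreducible representations
\[
\sigma=\sigma_1\otimes\dots\otimes\sigma_p\otimes\sigma_Q\otimes k
\]
of $S\times\TT$. For such a summand put
\[
\kappa_\sigma:=\sum_i\kappa(\sigma_i),\qquad\lambda_\sigma:=1+\kappa(\sigma_Q)^{1/2}+|k| .
\]

\begin{proposition}\label{P:rep}
For every summand $\sigma$, with $k$ its character of $\TT$,
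\begin{equation}\label{E:gap}
\kappa_\sigma\ge c\,\delta(k)^2\bigl(\log(4\lambda_\sigma/\delta(k))\bigr)^{-2M}.
\end{equation}
For $r\ge l$, smooth $\varphi,\psi$ in $\sigma$ and $n\geq0$,
\begin{equation}\label{E:decay}
|\cC_n(\varphi,\psi)|\le C\,e^{-c\min\{1,\kappa_\sigma\}n}\,\lambda_\sigma^{-2(r-l)}\|\varphi\|_r\|\psi\|_r .
\end{equation}
The constants do not depend on $\sigma$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{P:poincare} to tensor products of smooth unit vectors that nearly attain $\kappa(\sigma_1),\dots,\kappa(\sigma_p),\kappa(\sigma_Q)$. This gives
\[
\delta(k)\le C|\log\epsilon|^M\kappa_\sigma^{1/2}+C\epsilon\lambda_\sigma,
\]
where we may assume $C\ge2$. The choice $\epsilon=\delta(k)/(2C\lambda_\sigma)$ yields \eqref{E:gap}.

Choose $i$ with $\kappa(\sigma_i)\ge\kappa_\sigma/p$. The restriction of $\sigma$ to $H_i$ is a multiple of $\sigma_i$, so Lemma \ref{L:coeff}(a) applies to it. The other components of $b$ commute with $H_i$, so they preserve Sobolev norms taken along $H_i$. This proves \eqref{E:decay} for $r=l$. Every smooth vector $v$ of $\sigma$ satisfies $\lambda_\sigma\|v\|\le C\|v\|_1$. Applying this to derivatives gives $\lambda_\sigma^{r-l}\|v\|_l\le C\|v\|_r$, which proves \eqref{E:decay} in general.
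\end{proof}

The summands are invariant under $U_f$, and squared Sobolev norms add over them. So a bound for $\cC_n$ that is uniform in $\sigma$ holds on all of $X_{\red}$, by the Cauchy--Schwarz inequality. We enlarge $l$ so that $l\ge2d+2$.

\subsection{Proof of Theorem \ref{T:A}}\leavevmode

\textsl{Step 1: The semisimple quotient.}
For summands with $k=0$, \eqref{E:gap} gives $\kappa_\sigma\ge c(\log4\lambda_\sigma)^{-2M}$. Put $\theta=1/(2M+1)$ and $r=l+1$. If $\log4\lambda_\sigma\le n^\theta$, the exponential factor in \eqref{E:decay} is at most $e^{-cn^\theta}$. Otherwise $\lambda_\sigma^{-2}\le16e^{-2n^\theta}$. So the map induced on $X_{ss}$ mixes at rate $(e^{-cn^\theta})$, whether or not $f$ is resonant. If $f$ is nonresonant, then $X_{\red}=X_{ss}$, and part (1) follows.
\medskip

\textsl{Step 2: The lower bound for $\beta(r)$.}
Let $f$ be resonant. We may assume $\tau<\infty$. For any $\tau'>\tau$, the definition of $\tau$ and \eqref{E:gap} give $\kappa_\sigma\ge c\lambda_\sigma^{-2\tau'}$ for all $\sigma$, with $c$ depending on $\tau'$. Since
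\[
\sup_{\lambda\ge1}\;e^{-cn\lambda^{-2\tau'}}\lambda^{-2(r-l)}\le Cn^{-(r-l)/\tau'},
\]
the estimate \eqref{E:decay} gives $\beta(r)\ge(r-l)/\tau'$. Let $\tau'$ decrease to $\tau$.
\medskip

\textsl{Step 3: Almost invariant smooth functions.}
Let $k\ne0$ have $\delta(k)$ small. Then $k\circ\chi$ is close to the identity in the compact Lie group of characters of $\Gamma_S$. So $k\circ\chi=e(\vartheta_k)$ for some $\vartheta_k\in\Hom(\Gamma_S,\RR)$ with $|\vartheta_k|\le C\delta(k)$. The function
\begin{equation}\label{E:phik}
\varphi_k(s,x):=k(x)\,e(-w_{\vartheta_k}(s)),\qquad(s,x)\in S\times\TT,
\end{equation}
descends to $X_{\red}$. It has modulus one and mean zero, and $\|\varphi_k\|_r\le C|k|^r$. In the right-invariant frame, its logarithmic differential is within $C\delta(k)$ of the constant covector $dk/k$, which is fixed by the linear part. This is the approximate form of the eigenvalue relation in \cite[Lemma 3.7]{DWWX2}.

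Let $b_S$ be the component of $b$ in $S$, and put $v_k(s)=w_{\vartheta_k}(b_Ss)-w_{\vartheta_k}(s)$. This is a smooth function on $X_{ss}$ whose derivatives of each order are $O(\delta(k))$. It has mean zero by \eqref{E:meanzero}. We have
\[
\varphi_k\circ f^n=k(b_\TT)^n\,e(-v_{k,n})\,\varphi_k,\qquad v_{k,n}:=\sum_{i=0}^{n-1}v_k\circ f^i .
\]
Correlations on $X_{ss}$ are summable by Step 1, so $\|v_{k,n}\|^2\le Cn\,\delta(k)^2$. Therefore
\[
|\cC_n(\varphi_k,\varphi_k)|\ge\int\cos(2\pi v_{k,n})\,d\mu\ge1-2\pi^2\|v_{k,n}\|^2\ge\frac12
\qquad\text{for }n\le c\,\delta(k)^{-2}.
\]

Suppose that $f$ mixes at rate $(n^{-\beta})$ in order $r$. Taking $n=\lfloor c\,\delta(k)^{-2}\rfloor$ gives $1\le C\delta(k)^{2\beta}|k|^{2r}$. For every $0<\tau'<\tau$ there are arbitrarily large $k$ with $\delta(k)\le|k|^{-\tau'}$, so $\beta\le r/\tau'$. Hence $\beta(r)\le r/\tau$.\qed

\subsection{Proof of Theorem \ref{T:B}}\leavevmode

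An exponentially mixing volume-preserving diffeomorphism of a closed manifold is Bernoulli, by Dolgopyat--Kanigowski--Rodriguez Hertz \cite{DKRH24}. In particular it is a $K$-system. In view of Theorem \ref{T:A}(2), it remains to consider a nonresonant $K$-system. Then $X_{\red}=X_{ss}$, and the spectral gap is the condition $\inf_\sigma\kappa_\sigma>0$. If it holds, \eqref{E:decay} and Theorem \ref{T:C} give exponential mixing.

Conversely, suppose that $f$ mixes at rate $(e^{-c_0n})$ in order $r$. Let $\sigma$ be a summand with $\kappa_\sigma<\kappa_0$. Let $v_H$ be the tensor product of the vectors given by Lemma \ref{L:coeff}(b), and let $v_Q$ be a smooth unit vector of $\sigma_Q$. Put
\[
\varphi=v_H\otimes v_Q,\qquad\psi_n=v_H\otimes\sigma_Q(b_Q^{-n})v_Q .
\]
Then $|\cC_n(\varphi,\psi_n)|\ge e^{-C\kappa_\sigma n}$. The eigenvalues of $\Ad(b_Q)$ have modulus one, so $\|\psi_n\|_r$ grows at most polynomially in $n$. Letting $n\to\infty$ gives $C\kappa_\sigma\ge c_0$. Hence $\inf_\sigma\kappa_\sigma>0$.

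Finally, suppose that $S$ has no compact factor. Then $X_{ss}$ is finitely covered by a product of spaces $S_j/\Gamma_j$, where each $\Gamma_j$ is an irreducible lattice in a normal subgroup $S_j$ of $S$ \cite[Theorem 5.22]{Rag72}. Each $S_j$ contains one of the groups $H_i$, because $\Gamma_S$ has dense projection to $Q$. By the strong spectral gap theorem (see \cite[Introduction]{KS09}), every simple factor of $S_j$ has a spectral gap on $S_j/\Gamma_j$. The corresponding Poincar\'e inequalities add up to one on the product. So $H$ has a spectral gap on $X_{ss}$.\qed

\section{Application: The cohomological equation}\label{S:coh}

We deduce Theorem \ref{T:coh} from Theorem \ref{T:A}(1). The use of mixing to control center derivatives follows Fisher--Kalinin--Spatzier \cite{FKS13} and \cite{GS14}. In this section $f$ is the original map, not a power of it.

\begin{proof}[Proof of Theorem \ref{T:coh}]
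Let $r$ be an order in which $f$ mixes at a stretched exponential rate, and let $W^{j}$ denote the Sobolev space of order $j\in\ZZ$. For smooth $\varphi$ of mean zero, the series
\[
u_+(\varphi)=-\sum_{n\ge0}\varphi\circ f^n,\qquad u_-(\varphi)=\sum_{n\ge1}\varphi\circ f^{-n}
\]
converge in $W^{-r}$ and depend continuously on $\varphi$. Both solve $u\circ f-u=\varphi$.

Suppose that $\varphi=u\circ f-u$ with $u\in L^2(X)$ of mean zero. By mixing, $u\circ f^n\to0$ weakly as $n\to\pm\infty$. The series telescope, so $u_+(\varphi)=u_-(\varphi)=u$.

Conversely, suppose that $u_+(\varphi)=u_-(\varphi)$, and call this distribution $u$. We show that $u$ is smooth. For $Y\in\fg$ and $j\ge1$, \eqref{E:intertwine} gives
\[
Y^j(\varphi\circ f^n)=\bigl((A^nY)^j\varphi\bigr)\circ f^n ,
\]
and $(A^nY)^j\varphi$ has mean zero. If $Y\in\fg^s\oplus\fg^c$, then $\|(A^nY)^j\varphi\|_r$ grows at most polynomially as $n\to+\infty$. So the series for $Y^ju_+(\varphi)$ converges in $W^{-r}$. If $Y\in\fg^u$, the same holds for $Y^ju_-(\varphi)$.

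Choose a basis $Y_1,\dots,Y_d$ of $\fg$ adapted to $\fg^s\oplus\fg^c\oplus\fg^u$. The operator $\sum_iY_i^{2j}$ is elliptic and maps $u$ into $W^{-r}$. Hence $u\in W^{2j-r}$ for every $j$, and $u$ is smooth.

This proves the first assertion. It also identifies the smooth coboundaries with the mean zero functions in the kernel of the continuous map $u_+-u_-$, and these form a closed subspace.
\end{proof}

\begin{remark}\label{R:liouville}
Theorem \ref{T:coh} does not extend to all affine $K$-systems. Take Example \ref{Ex:flat} with $\alpha$ Liouville, and choose integers $0<k_1<k_2<\cdots$ with $\delta(k_j)\le k_j^{-j}$. The functions \eqref{E:phik} are orthonormal, and
\[
\|\varphi_k\circ f-\varphi_k\|_r=\|(e(-v_k)-1)\varphi_k\|_r\le C_r\,\delta(k)|k|^r .
\]
So $u=\sum_{j\ge j_0}j^{-1}\varphi_{k_j}$, with $j_0$ large, lies in $L^2(X)$, and $u\circ f-u$ is smooth. But the derivative of $u$ along the circle is not in $L^2(X)$.
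\end{remark}

\end{document}
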